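\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bpi}{\boldsymbol{\pi}}

\begin{document}

\title{ON WAITING TIMES IN RETRIAL QUEUES WITH LIGHT-TAILED SERVICE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider queues in which blocked customers retry independently at rate $\nu$, and we find the exact tail of the stationary waiting time when service is light-tailed. The $M/G/1$ model has a phase transition at an explicit rate $\nu_0$. The tail is purely exponential below $\nu_0$, has an algebraic correction at $\nu_0$, and has the form $Ct^{-5/6}e^{-\gamma t-\beta t^{1/3}}$ above $\nu_0$. All constants are computed. We then treat the $MAP/G/1$ and $MAP/PH/c$ models, without solving them explicitly, by a monodromy argument. For $\nu\ne\nu_0$ only the first and third laws occur, and with exponential service they are separated by a single threshold.
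\end{abstract}

\section{Introduction}

A caller who finds every line busy usually tries again later. Retrial queues describe this behavior. There is no waiting room, and each blocked customer joins an orbit, from which it repeats its request at rate $\nu$ until it finds an idle server. The model goes back to telephone engineering, see Cohen \cite{CO}, and is also used for call centers and random access protocols. It is the subject of the books \cite{FT}, \cite{AG} and the survey \cite{KK}.

The main measure of performance for a customer is the waiting time $W$, from arrival to the start of service. Its distribution is hard to obtain, because a waiting customer can be overtaken by later arrivals. For the $M/G/1$ model, Falin and Fricker \cite{FF} expressed the Laplace transform of $W$ as an integral. Nobel and Tijms \cite{NT} approximated the distribution by a gamma law, matching two moments. For the $M/M/c$ model with general $c$, not even the stationary orbit size is known in closed form; see Avram, Matei and Zhao \cite{AMZ}.

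Much is known about the tail of the orbit size. Under light-tailed service it was found for the $M/G/1$ model in \cite{KKKo} and for the $MAP/G/1$ model in \cite{KKKmap}, and the $M/M/c$ model is studied in \cite{LZ}. For the waiting time, Kim, Kim and Kim \cite{KKKrv} obtained the $M/G/1$ tail when service times are regularly varying. The light-tailed case has remained open. To our knowledge even the exponential decay rate of $\Pr[W>t]$ has not been determined.

The limit $\nu\to\infty$ corresponds to service in random order. For the $M/M/1$ queue under that discipline, Pollaczek \cite{PO} and Flatto \cite{FL} showed that
\begin{equation}\label{poll}
\Pr[W>t]\sim C\,t^{-5/6}e^{-\gamma t-\beta t^{1/3}},\qquad t\to\infty.
\end{equation}
At the other extreme, slow retrials suggest a nearly exponential waiting time.

In this paper we determine how these two behaviors fit together. For the $M/G/1$ model we obtain the exact tail at every retrial rate. We then allow Markovian arrivals, and any number of servers with phase-type service. We show that (\ref{poll}) holds in all of these models once $\nu$ exceeds an explicit value, and we give $\gamma$ and $\beta$ in closed form.

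We mention the sources of the methods. The balance equations form a recurrence whose coefficients are linear in the orbit size. For a scalar recurrence of this type, Zhen and Knessl \cite{ZK} construct the Green's function from a first order differential equation with two singular points, and invert the transform through its jump across a branch cut. We use the same reduction and the same jump. Our equation is a system that we cannot integrate, so we compute the jump from the monodromy as two singular points merge. The link between such a confluence and the Stokes phenomenon, and the use of paths in complex time to study it, are known from Glutsyuk \cite{GL} and Lambert and Rousseau \cite{LR}. We prove the estimates that we need, and use positivity to show that the leading coefficient is not zero. We also use Vere-Jones' classification of nonnegative matrices \cite{VJ}, the asymptotically Toeplitz structure of retrial models \cite{KD}, and the smoothing device of the Wiener--Ikehara theorem \cite{KO}. Monotonicity in $\nu$ was studied for single server models in \cite{LK}.

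Section 2 states the results (Theorems 2.1--2.3). Section 3 derives the equation for the transform. Sections 4 and 5 prove Theorem 2.2, for small and for large retrial rates. Section 6 treats the $M/G/1$ model, and Section 7 uses a coupling to treat exponential service.

\section{Summary of results}

There are $c$ identical numbered servers. A customer who finds several idle takes the one with the lowest number. Arrivals form a Markovian arrival process (MAP) of rate $\lambda>0$. Its matrices are $D_0$ for transitions without an arrival and $D_1$ for those with one, and $D_0+D_1$ is irreducible. Service times are independent copies of $B>0$, and $\rho=\lambda\E B/c<1$. We consider two classes of models:
\begin{enumerate}
\item[(I)] $c=1$ and $B$ is non-lattice, that is, $|\E e^{i\omega B}|<1$ for real $\omega\ne0$.
\item[(II)] $c\ge1$ and $B$ is of phase type, with initial vector $\bpi$, subgenerator $S$ and exit vector $\mathbf s=-S\one$, where $S+\mathbf s\bpi$ is irreducible.
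\end{enumerate}
The law of $W$ is the long run distribution of the waiting times of successive customers.

Let $M(y)=\E e^{yB}$ and $D(z)=D_0+zD_1$. For $z>0$ let $\chi(z)$ be the Perron eigenvalue of $D(z)$. We define
\begin{equation}
\psi(y)=cy-\chi(M(y)).
\end{equation}
The function $u\mapsto\chi(e^u)$ is convex and increasing, so $\psi''<0$. Also $\psi(0)=0<\psi'(0)$. Our light tail assumption, made throughout, is that
\[
\psi'(\nu_0)=0\quad\textrm{for some $\nu_0>0$ in the interior of }\{y:M(y)<\infty\}.
\]
This holds automatically in class (II). We set
\begin{equation}
\gamma=\psi(\nu_0),\qquad \sigma^2=-\psi''(\nu_0),\qquad z_0=M(\nu_0),
\end{equation}
and, for $\nu>\nu_0$,
\begin{equation}\label{beta}
\kappa=1-\frac{\nu_0}{\nu},\qquad b=\frac{\sqrt2\,\pi c\kappa}{\sigma},\qquad
\beta=3\Big(\frac b2\Big)^{2/3}=3\Big(\frac{\pi^2c^2\kappa^2}{2\sigma^2}\Big)^{1/3}.
\end{equation}

In the $M/G/1$ model $\psi(y)=y-\lambda(M(y)-1)$, so $\nu_0$ solves $\lambda\E[Be^{\nu_0B}]=1$. With $w=y-\theta$ we put
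\begin{align}
H(y,\theta)&=(1-\rho)\,\frac w\theta\Big[1+\frac{\theta-\psi(y)}{\psi(w)}\Big]\exp\Big\{\frac1\nu\int_0^w\frac{v\,dv}{\psi(v)}\Big\},\label{H}\\
\Psi(y,\theta)&=\exp\Big\{-\int_\theta^y\frac{1-v/\nu}{\theta-\psi(v)}\,dv\Big\}.\label{Psi}
\end{align}

\begin{theorem}\label{th1}
In the $M/G/1$ retrial queue the waiting time has the following tails as $t\to\infty$.
\begin{enumerate}
\item $\nu<\nu_0$. With $\eta=\psi(\nu)$,
\[
\Pr[W>t]\sim C_1e^{-\eta t},\qquad C_1=\frac{\nu\,\psi'(\nu)}{\eta}\,H(\nu,\eta)\,\Psi(\nu,\eta).
\]
\item $\nu=\nu_0$. With $\alpha=1/(\nu_0\sigma^2)$,
\[
\Pr[W>t]\sim C_2\,t^{-\alpha-1/2}e^{-\gamma t},\qquad
C_2=\frac{\Gamma(\alpha)H(\nu_0,\gamma)}{\sqrt{2\pi}\,\sigma\gamma}\lim_{y\uparrow\nu_0}\frac{\Psi(y,\gamma)}{(\gamma-\psi(y))^\alpha}.
\]
\item $\nu>\nu_0$.
\begin{gather*}
\Pr[W>t]\sim C_3\,t^{-5/6}e^{-\gamma t-\beta t^{1/3}},\\
C_3=\frac{2\sqrt{\pi\beta}}{3\gamma}\,\frac1{2\pi i}\int_{\mathscr C}\frac{H(y,\gamma)\Psi_*(y)}{\gamma-\psi(y)}\,dy.
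\end{gather*}
For $y$ just above $\nu_0$, $\Psi_*(y)$ is (\ref{Psi}) at $\theta=\gamma$, with the integral replaced by the real part of the integral along a path indented above $\nu_0$. It is continued analytically to $|\arg(y-\nu_0)|\le\pi$. The small loop $\mathscr C$ leaves $\nu_0$ along the lower side of the cut $y<\nu_0$, goes around $\nu_0$ counterclockwise, and returns along the upper side.
\end{enumerate}
The three constants are finite and positive.
\end{theorem}

Thus the decay rate is $\psi(\min(\nu,\nu_0))$. Retrying faster than $\nu_0$ does not change this rate, and affects only the terms of lower order.

For the $M/M/1$ model with service rate $1$ we have $\nu_0=1-\sqrt\rho$ and $\gamma=(1-\sqrt\rho)^2$, and the power of $t$ in case 2 is $-1/(2-2\sqrt\rho)$. If we formally put $1/\nu=0$ in case 3, a residue calculation gives
\[
C_3=\frac{2^{2/3}\pi^{5/6}\rho^{7/12}(1+\sqrt\rho)}{\sqrt3\,(1-\sqrt\rho)^3}\exp\Big(\frac{1+\sqrt\rho}{1-\sqrt\rho}\Big),
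\]
which is the constant of Pollaczek and Flatto.

We next consider the general models. We say that the tail is \emph{exponential with rate $\eta$} if $\Pr[W>t]\sim Ce^{-\eta t}$ with $0<C<\infty$.

\begin{theorem}\label{th2}
The following statements hold for every model of class (I) or (II).
\begin{enumerate}
\item If $\nu<\nu_0$, the tail is exponential with a rate $\eta$ satisfying $\psi(\nu/c)\le\eta\le\psi(\nu)$.
\item If $\nu>\nu_0$ and $\E e^{\gamma W}=\infty$, the tail is exponential with a rate $\eta\in(0,\gamma]$.
\item If $\nu>\nu_0$ and $\E e^{\gamma W}<\infty$, then (\ref{poll}) holds with $0<C<\infty$ and $\beta$ as in (\ref{beta}).
\item If $\nu>\nu_0$ and $\nu\ge c\nu_0$, then $\E e^{\gamma W}<\infty$.
\end{enumerate}
\end{theorem}

For one server, the transition therefore occurs at $\nu_0$ for every MAP. For several servers it can occur later.

\begin{theorem}\label{th3}
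In the $MAP/M/c$ retrial queue there is a threshold $\nu_*\in[\nu_0,c\nu_0]$ such that the tail is exponential with a rate $\eta<\gamma$ for all $\nu<\nu_*$, and (\ref{poll}) holds for all $\nu>\nu_*$. For Poisson arrivals and service rate $\mu$, we have $\nu_*\ge c\mu(1-2\sqrt\rho)$.
\end{theorem}

In the $M/M/c$ model,
\[
\nu_0=\mu(1-\sqrt\rho),\qquad\gamma=c\mu(1-\sqrt\rho)^2,\qquad
\beta=3\Big(\frac{\pi\kappa}2\Big)^{2/3}(c\mu\sqrt\rho)^{1/3}.
\]
Hence $\nu_*/(c\nu_0)\to1$ as $\rho\to0$, and the factor $c$ in part 4 of Theorem \ref{th2} cannot be lowered.

We do not treat lattice service times. The exact tail at the transition point itself, and the constants $C$, are computed only for the $M/G/1$ model. For $c\ge2$ we have no closed form for $\eta$ or $\nu_*$.

\section{Derivation of the transform equation}

We follow a tagged customer in the orbit. It has no effect on the others until it enters service. A \emph{free phase} $i$ records the arrival phase, the set of idle servers and the phases of the services in progress, at a time when the number $f_i$ of idle servers is at least one. There are finitely many free phases. In class (I) they are just the arrival phases. A \emph{free state} is a pair $(n,i)$, where $n$ is the number of other customers in orbit.

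Fix $q>\gamma+1$, larger than the total rate of arrival and service transitions in any free phase. In state $(n,i)$ the tagged customer retries at rate $\nu$, and this ends its wait. Another customer retries at rate $n\nu$. An \emph{ordinary event} occurs at rate $q$; it is an arrival or service transition, or else changes nothing. If the last idle server is taken, a blocked period follows and lasts until the next service completion. Let $Z$ be its length and $N$ the number of arrivals during it, with $Z=N=0$ if there is no blocked period. We call the passage from one free state to the next a \emph{step}. Define the matrices
\begin{align*}
K_{ij}(z,\theta)&=\E[z^Ne^{\theta Z};\textrm{ next phase }j\mid i,\textrm{ retrial of another customer}],\\
A_{ij}(z,\theta)&=q\,\E[z^Ne^{\theta Z};\textrm{ next phase }j\mid i,\textrm{ ordinary event}].
\end{align*}
We write $K_m(\theta)$ and $A_m(\theta)$ for their coefficients of $z^m$, taken to be zero for $m<0$.

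\begin{lemma}\label{eig}
Let $z>0$, let $\theta$ be real, and suppose $M(y)<\infty$ at $y=(\theta+\chi(z))/c$. Then $K$ and $A$ are finite, and there is a positive column vector $\phi=\phi(z,\theta)$ with
\begin{equation}\label{Kphi}
K\phi=k\phi,\qquad k(z,\theta)=M\Big(\frac{\theta+\chi(z)}c\Big).
\end{equation}
If also $z=M(y)$, so that $\theta=\psi(y)$, then
\begin{equation}\label{Aphi}
\big((A-q+\theta)\phi\big)_i=yf_i\,\phi_i.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathbf r$ be the positive right eigenvector of $D(z)$, and let $X$ be the total remaining service time of the customers in service. Let $\phi_i$ be $\E[e^{yX}\mid i]$ times the entry of $\mathbf r$ at the arrival phase of $i$.

A new service multiplies $\E e^{yX}$ by $M(y)$. Given the service times, a blocked period has a fixed length $Z$. During it $X$ decreases by $cZ$, and the arrivals contribute the matrix $e^{D(z)Z}$. The resulting factor is $e^{(\theta+\chi(z)-cy)Z}=1$. This proves (\ref{Kphi}) and finiteness.

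In $(A-q)\phi$, the arrival transitions act through $D_0+M(y)D_1$, and so contribute $\chi(z)\phi_i$ when $z=M(y)$. Each busy server contributes $-y\phi_i$, because $\mathbf m=(-y-S)^{-1}\mathbf s$ satisfies $S\mathbf m+\mathbf s=-y\mathbf m$. Since $\theta+\chi(z)=cy$, we obtain (\ref{Aphi}).
\end{proof}

For real $y$ near $\nu_0$ and $\theta$ near $\gamma$, (\ref{Kphi}) gives
\begin{equation}\label{kz}
k(M(y),\theta)-M(y)=M\Big(y+\frac{\theta-\psi(y)}c\Big)-M(y).
\end{equation}
So $k(z,\gamma)-z$ has a double zero at $z_0$, and is positive at nearby real points.

\begin{lemma}\label{spec}
The eigenvalue $z_0$ of $K(z_0,\gamma)$ is algebraically simple, and its left eigenvector $\ell$ is supported on $\{i:f_i=1\}$. Moreover,
\[
\det(z-K(z,\theta))\ne0\quad\textrm{if }|z|=z_0,\ \Re\theta\le\gamma,\ (z,\theta)\ne(z_0,\gamma).
\]
\end{lemma}

\begin{proof}
Let $|z|=z_0$. If $\Re\theta<\gamma$, the spectral radius of $K$ is at most $k(z_0,\Re\theta)<z_0$. So let $\Re\theta=\gamma$. Every eigenvalue $\xi$ of $D(z)$ has $\Re\xi\le\chi(z_0)$. For $z=z_0$, equality forces $\xi=\chi(z_0)$. Also $|M(w)|<z_0$ if $\Re w\le\nu_0$ and $w\ne\nu_0$, since $B$ is non-lattice.

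In class (I), $K=\E e^{(\theta+D(z))B}$ has eigenvalues $M(\theta+\xi)$. The equation $M(\theta+\xi)=z$ forces $\theta+\xi=\nu_0$, hence $z=z_0$ and $\theta=\gamma$. Simplicity holds because $K(z_0,\gamma)$ has positive entries.

In class (II), a retrial takes $f_i\ge2$ to $f_i-1$, and takes $f_i=1$ to a phase with one idle server. So $K$ is block triangular, and is nilpotent apart from the block $K_{11}$ on $\{f_i=1\}$. This gives the support of $\ell$. We have $K_{11}=P_1(-\theta-\Omega)^{-1}P_2$. Here $\Omega=D(z)\oplus S\oplus\cdots\oplus S$ is a Kronecker sum, $P_1$ starts a service at the idle server, and $P_2$ holds the completion rates. Thus
\begin{gather*}
\det(I-K/z)=\frac{\det(\theta+\widetilde\Omega)}{\det(\theta+\Omega)},\\
\widetilde\Omega=\Omega+P_2P_1/z=D(z)\oplus S(z)\oplus\cdots\oplus S(z),
\end{gather*}
where $S(z)=S+\mathbf s\bpi/z$.

The irreducible matrix $S(z_0)$ has Perron eigenvalue $-\nu_0$, with eigenvector $(-\nu_0-S)^{-1}\mathbf s$. Hence the eigenvalues of $S(z)$ have real part at most $-\nu_0$, and those of $S$ have real part less than $-\nu_0$. The denominator is therefore nonzero. A zero of the numerator requires $\theta+\xi+\zeta_1+\cdots+\zeta_c=0$, with eigenvalues $\zeta_l$ of $S(z)$. Then $\Re\zeta_l=-\nu_0$ for all $l$. Such an eigenvalue satisfies $M(-\zeta_l)=z$. So $\zeta_l=-\nu_0$, $z=z_0$, and then $\theta=\gamma$.

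At $(z_0,\gamma)$ the kernel of $I-K_{11}/z_0$ has the same dimension as that of $\gamma+\widetilde\Omega$. This dimension is one, by the Perron--Frobenius theorem. Finally, $K/z_0$ is similar to a stochastic matrix by (\ref{Kphi}), so its eigenvalue $1$ is semisimple.
\end{proof}

We normalize $\ell\phi=1$ and set $Q=(\nu+q-\theta-A)/\nu$. By (\ref{Aphi}) and Lemma \ref{spec},
\begin{equation}\label{kappa}
\ell Q\phi=1-\nu_0/\nu\quad\textrm{at }(z_0,\gamma).
\end{equation}

Now consider a customer arriving in steady state. If it is blocked, let $Z'$ be the remaining length of the blocked period. Let $h_{n,i}(\theta)$ be the expectation of $e^{\theta Z'}$ on the event that the customer is blocked and the next free state is $(n,i)$. We regard $h_n$ as a row vector and put $h(z,\theta)=\sum_nh_nz^n$.

There are $z_2>z_0$ and $\theta_2\in(\gamma,q)$ such that $K$, $A$ and $h$ are holomorphic for $|z|<z_2$, $\Re\theta<\theta_2$. For $K$ and $A$ this follows from Lemma \ref{eig}. For $h$, consider the queue with no tagged customer, observed at the beginning of each step. This chain is irreducible. Indeed, one blocked period can produce an arbitrarily large orbit and any arrival phase, and completions, retrials and changes of service phase then lead to any prescribed state with that arrival phase.

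Take $z$ slightly above $z_0$, so that $k(z,0)<z$. One step multiplies the expectation of $z^n\phi_i(z,0)$ by $k(z,0)/z+O(1/n)$. By the Foster--Lyapunov criterion the chain is positive recurrent, and $\E z^n<\infty$ in its steady state. By the renewal-reward theorem, for $z\ge1$ and $\theta\ge0$ the sum $h(z,\theta)\one$ is at most a constant times $\E[Nz^{n+N}e^{\theta Z}]$, computed over one stationary step. This is finite near $(z_0,\gamma)$, which proves the claim.

Let $d_n=(n+1)\nu+q-\theta$. The transform of a step that the tagged customer does not interrupt is the block matrix
\begin{equation}\label{T}
T_\theta(n,n')=\frac{n\nu K_{n'-n+1}(\theta)+A_{n'-n}(\theta)}{d_n}.
\end{equation}
It is nonnegative and irreducible for real $\theta<\theta_2$, and $|T_\theta|\le T_{\Re\theta}$ entrywise. Put
\begin{equation}\label{x}
x(\theta)=\sum_{m\ge0}h\,T_\theta^m,\qquad g(z,\theta)=\sum_{n\ge0}\frac{x_n}{d_n}z^n.
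\end{equation}
The wait ends from state $(n,i)$ with weight $\nu/d_n$. Hence, whenever the sums converge,
\begin{equation}\label{Phi}
\Phi(\theta)\equiv\E[e^{\theta W};W>0]=\nu\,g(1,\theta)\one.
\end{equation}
The recurrence $x(I-T_\theta)=h$ is equivalent to the differential system
\begin{equation}\label{ode}
g_z\,(K-z)=gQ-h/\nu.
\end{equation}

\section{Asymptotic results for the case $\nu<\nu_0$}

We first prove an alternative that also applies to larger $\nu$. In the next two lemmas we assume that
\begin{equation}\label{range}
0<\theta<\gamma,\qquad\textrm{or}\qquad\theta=\gamma\ \textrm{ and }\ \nu>\nu_0,
\end{equation}
and we write $T=T_\theta$. The letter $C$ denotes constants that may change from line to line.

\begin{lemma}\label{lyap}
There are positive functions $V_j(n,i)\asymp(n+1)^jz_0^n$, $j\in\mathbb Z$, such that for each $j$ and some $\delta>0$,
\begin{equation}\label{drift}
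TV_j\le V_j-\delta V_{j-1}\quad\textrm{outside a finite set}.
\end{equation}
\end{lemma}

\begin{proof}
For $\theta<\gamma$ take $V_j=(n+1)^jz_0^n\phi(z_0,\theta)$. Then $TV_j/V_j\to k(z_0,\theta)/z_0<1$ as $n\to\infty$.

For $\theta=\gamma$ put $P(z)=K(z,\gamma)/z$, and take $V_j=z_0^n(n^j\phi+n^{j-1}w_j)$ for large $n$, with a vector $w_j$ to be chosen. Expanding (\ref{T}) in $1/n$ gives
\[
TV_j-V_j=z_0^nn^{j-1}\big[(P-I)w_j+jz_0P'\phi-Q\phi+O(1/n)\big],
\]
with the matrices evaluated at $z_0$. By (\ref{kz}), $\ell P'\phi=\partial_z(k/z)=0$. The range of $P-I$ is the kernel of $\ell$. By (\ref{kappa}) we can therefore choose $w_j$ so that the bracket equals $-\kappa\phi+O(1/n)$.
\end{proof}

We call $T_\theta$ \emph{transient} if the entries of $\sum_mT_\theta^m$ are finite. By irreducibility, either all of them are finite or none is.

\begin{lemma}\label{alt}
If $T_\theta$ is transient, then
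\begin{equation}\label{green}
\sum_{m\ge0}T_\theta^mV_{j-1}\le C_jV_j\qquad(j\in\mathbb Z),
\end{equation}
and $\E e^{\theta W}<\infty$. If it is not transient, the tail is exponential with a rate $\eta\in(0,\theta]$. The same conclusions hold when the wait starts from any fixed free state.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a nonempty finite set outside which (\ref{drift}) holds, and let $G=\sum_m(T|_{\Lambda^c})^m$, extended by zero to $\Lambda$. Iterating (\ref{drift}) gives
\begin{equation}\label{taboo}
GV_{j-1}\le CV_j,\qquad GT\one_\Lambda\le CV_j.
\end{equation}
Suppose that $T$ is transient. We split each path at its first and last visits to $\Lambda$, and (\ref{green}) follows from (\ref{taboo}). Since $hV_1<\infty$, we get $\Phi(\theta)<\infty$.

Suppose that $T$ is not transient, and take a set $\Lambda$ that works for $j=0$ and $j=1$. Let $\tau$ be the first time at which a step ends in $\Lambda$. Returns to $\Lambda$ before time $W$ define a finite irreducible semi-Markov kernel $F(dt)$, which has a density. Write $\widehat F(s)=\int e^{st}F(dt)$.

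By (\ref{taboo}), from any initial state, $\E e^{\theta(W\wedge\tau)}\le CV_1$. The derivative $T'=\partial_\theta T_\theta$ satisfies $T'V_0\le CV_0$. Hence, on $\Lambda$,
\[
\int te^{\theta t}F(dt)\,\one=(I+TG)\,T'(\one_\Lambda+GT\one_\Lambda)\le CV_1<\infty.
\]
The Perron root of $\widehat F(0)$ is less than one. That of $\widehat F(\theta)$ is at least one, since $\sum_m\widehat F(\theta)^m$ is the restriction of $\sum_mT^m$ to $\Lambda$. So the root equals one at some $\eta\in(0,\theta]$.

The functions $\Pr_o[W>t]$, for initial states $o\in\Lambda$, solve the Markov renewal equation with kernel $F$ and forcing terms $\Pr_o[W\wedge\tau>t]$. These terms are monotone and integrable against $e^{\eta t}$, so after multiplication by $e^{\eta t}$ they are directly Riemann integrable. We have now checked the hypotheses of the Markov renewal theorem \cite[Section VII.4]{AS}: the tilted kernel is finite, irreducible and non-lattice, with Perron root one and finite mean. The theorem shows that $e^{\eta t}\Pr_o[W>t]$ has a finite positive limit. For another initial state, or for the stationary customer, we condition on the first entrance to $\Lambda$. Dominated convergence applies because $hV_1<\infty$.
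\end{proof}

To decide between the two cases, let $0<y\le\nu_0$ and put
\[
U_y(n,i)=M(y)^n\phi_i(M(y),\psi(y)).
\]
By Lemma \ref{eig},
\begin{equation}\label{test}
T_{\psi(y)}U_y=\Big(1-\frac{\nu-yf_i}{d_n}\Big)U_y.
\end{equation}
If $\nu\ge cy$ and $\nu>y$, the function $\delta=(\nu-yf_i)/d_n$ is nonnegative and not identically zero. Summing (\ref{test}) gives $\sum_mT_{\psi(y)}^m(\delta U_y)\le U_y$. Thus
\begin{equation}\label{trans}
T_{\psi(y)}\textrm{ is transient if }\nu\ge cy\textrm{ and }\nu>y.
\end{equation}
Taking $y=\nu_0$ proves part 4 of Theorem \ref{th2}. Part 2 is Lemma \ref{alt} at $\theta=\gamma$.

Now let $\nu<\nu_0$ and take $y=\nu$. Then $T_{\psi(\nu)}U_\nu\ge U_\nu$ and $U_\nu\le CV_0$, so (\ref{green}) fails. The tail is therefore exponential with a rate $\eta\le\psi(\nu)$. Applying (\ref{trans}) for all $y<\nu/c$ gives $\eta\ge\psi(\nu/c)$. This proves part 1.

\section{Asymptotic results for the case $\nu>\nu_0$}

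We begin with an inversion lemma. It needs no estimate of $\Phi$ for large $|\theta|$.

\begin{lemma}\label{taub}
Suppose that $\Phi(\theta)$ is finite for $\theta<\gamma$, and continues holomorphically across each point $\theta\ne\gamma$ of the line $\Re\theta=\gamma$. Suppose also that it continues to a disc about $\gamma$ slit along $\theta\ge\gamma$. Assume that it is $O(|\theta-\gamma|^{-1/2})$ there, and is continuous up to both edges of the slit away from $\gamma$. Let
\[
J(\epsilon)=\Phi(\gamma+\epsilon+i0)-\Phi(\gamma+\epsilon-i0),\qquad\epsilon\downarrow0.
\]
\begin{enumerate}
\item If $J(\epsilon)\sim2\pi i\,j_0\,e^{-b/\sqrt\epsilon}$ with $b>0$ and $j_0\ne0$, then $j_0>0$, and (\ref{poll}) holds with $\beta=3(b/2)^{2/3}$ and $C=2j_0\sqrt{\pi\beta}/(3\gamma)$.
\item If $J(\epsilon)\sim2\pi i\,j_0\,\epsilon^{\alpha-1/2}$ with $\alpha,j_0>0$, then
\[
\Pr[W>t]\sim j_0\,\gamma^{-1}\,\Gamma(\alpha+\tfrac12)\,t^{-\alpha-1/2}e^{-\gamma t}.
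\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\ge0$ and a small fixed $\epsilon_1$, put
\[
f(t)=e^{\gamma t}\Pr[W>t],\qquad m(t)=\frac1{2\pi i}\int_0^{\epsilon_1}\frac{J(\epsilon)}{\gamma+\epsilon}\,e^{-\epsilon t}d\epsilon,
\]
and let both functions vanish for $t<0$. The function $m$ is bounded, and it is real by Schwarz reflection. Let $m_0(t)$ be the claimed asymptotic form of $f(t)$. Then $m\sim m_0$. In case 1 this is Laplace's method at $\epsilon=(b/2t)^{2/3}$, and in case 2 it is Watson's lemma. Also $m_0(t-s)/m_0(t)\to1$ for fixed $s$, and
\begin{equation}\label{dom}
|m(t-s)|\le C|m_0(t)|\,e^{C|s|^{1/3}}\qquad(t\ge1,\ s\in\mathbb R).
\end{equation}

For $\Re s<0$,
\[
\int e^{st}(f-m)\,dt=\frac{\Phi(\gamma+s)-\Phi(0)}{\gamma+s}-\frac1{2\pi i}\int_0^{\epsilon_1}\frac{J(\epsilon)\,d\epsilon}{(\gamma+\epsilon)(\epsilon-s)}.
\]
By Cauchy's formula on the slit disc, the right side is holomorphic at $s=0$. Hence it is holomorphic near the whole imaginary axis.

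Choose a probability density $\varphi$ whose Fourier transform has compact support and is of Gevrey class 2. The normalized squared modulus of the transform of a Gevrey bump function will do. Let $\varphi_L(t)=L\varphi(Lt)$. The product of an analytic function and $\widehat\varphi_L$ is again compactly supported and of class 2, so its inverse transform is $O(e^{-c'|t|^{1/2}})$ for some $c'>0$. The same bound holds for $\varphi$. We apply Parseval's formula to $e^{-st}(f-m)$ and let $s\downarrow0$, using monotone convergence for $f$. This gives $(f-m)*\varphi_L=O(e^{-c't^{1/2}})$. By (\ref{dom}),
\[
f*\varphi_L(t)\sim m_0(t)\quad\textrm{for every }L.
\]
In particular $j_0>0$.

Fix $\delta>0$. Since $e^{-\gamma t}f(t)$ is nonincreasing on $t\ge0$,
\[
f*\varphi_L(t-\delta)\ge e^{-2\gamma\delta}f(t)\int_{-\delta}^\delta\varphi_L.
\]
Letting $t\to\infty$, then $L\to\infty$, then $\delta\to0$ gives $\limsup f/m_0\le1$. So $f$ also satisfies (\ref{dom}), and
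\[
f*\varphi_L(t+\delta)\le e^{2\gamma\delta}f(t)+Cm_0(t)\int_{|s|>\delta}\varphi_L(s)\,e^{C|s|^{1/3}}ds.
\]
The last integral tends to zero as $L\to\infty$. Hence $\liminf f/m_0\ge1$.
\end{proof}

For the rest of this section we assume that $\nu>\nu_0$ and $\E e^{\gamma W}<\infty$. Then $T_\gamma$ is transient and (\ref{green}) holds at $\theta=\gamma$. We verify the hypotheses of case 1 of Lemma \ref{taub} in six steps.

\medskip\noindent\emph{Step 1. Continuation away from $\gamma$.}
For $1\le r<z_2$, let $\mathscr B(r)$ be the space of row sequences with $\sum|x_{n,i}|r^n<\infty$. The operator $x\mapsto x(I-T_\theta)$ on this space is holomorphic in $\theta$. Up to a compact operator, it multiplies the generating function of $x$ by $I-K(z,\theta)/z$ and discards the negative power. Indeed, row $n$ of the difference has norm $O(r^n/(n+1))$.

We use the theorem of Gohberg and Krein \cite{GK} on such block Toeplitz operators. If $\det(I-K/z)$ has no zero on $|z|=r$, the operator is Fredholm, and its index is minus the winding number of the determinant.

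On $|z|=z_0$ the winding number is zero for $\Re\theta<\gamma$, since $K/z$ has spectral radius less than one. By Lemma \ref{spec} and continuity, it is also zero for $\Re\theta=\gamma$, $\theta\ne\gamma$. Furthermore,
\begin{equation}\label{uniq}
x\in\mathscr B(z_0),\quad x=xT_\theta,\quad\Re\theta\le\gamma\qquad\Longrightarrow\qquad x=0.
\end{equation}
This is because $|x|\le|x|T_\gamma^m$ for all $m$, while $\sum_m|x|T_\gamma^mV_{-1}\le C|x|V_0<\infty$. So $I-T_\theta$ is invertible on $\mathscr B(z_0)$ near each point $\theta\ne\gamma$ of the line. By (\ref{green}), the series $x(\theta)$ in (\ref{x}) lies in $\mathscr B(z_0)$ for $\Re\theta\le\gamma$. Hence $h(I-T_\theta)^{-1}$ continues it, and (\ref{Phi}) continues $\Phi$.

\medskip\noindent\emph{Step 2. A local form of the equation.}
Near $(z_0,\gamma)$ we introduce coordinates $\xi$ and $\epsilon$ by
\[
z=M(y),\qquad\psi(y)=\gamma-\xi^2,\qquad\xi\sim\frac{\sigma(y-\nu_0)}{\sqrt2},\qquad\epsilon=\theta-\gamma.
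\]
Put $\Delta=\xi^2+\epsilon$. The simple eigenvalue $k$ and its eigenvectors $\phi$, $\ell$ extend holomorphically, with $\ell\phi=1$. By (\ref{kz}), $(k-z)/\Delta$ is holomorphic and equals $M'(\nu_0)/c$ at the origin. Also $(K-z)^{-1}-\phi\ell/(k-z)$ is holomorphic.

We treat (\ref{ode}) and its homogeneous version together, by writing $\iota h$ for $h$ with a constant $\iota$. Let $\Pi$ be a holomorphic matrix whose columns are a basis of the kernel of $\ell$. Define
\[
u=(gQ-\iota h/\nu)\phi,\qquad v=(g\Pi,\iota),\qquad Y=(u,v)^{\mathsf T}.
\]
By (\ref{kappa}), $(g,\iota)\mapsto Y$ is an invertible holomorphic change of variables. Equation (\ref{ode}) says that $g_z$ equals $u\ell/(k-z)$ plus terms with holomorphic coefficients. Since $\ell\Pi=0$, it becomes
\begin{equation}\label{loc}
Y_\xi=\Big(\frac{a(\xi,\epsilon)}{\xi^2+\epsilon}\,E+\mathcal N(\xi,\epsilon)\Big)Y,\qquad E=\mathrm{diag}(1,0,\ldots,0).
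\end{equation}
Here $\mathcal N$ and $a=z_\xi\,\ell Q\phi\,\Delta/(k-z)$ are holomorphic, and
\begin{equation}\label{a0}
a_0=a(0,0)=\sqrt2\,c\kappa/\sigma=b/\pi>0.
\end{equation}
Fix $R$ so large that (\ref{loc}) holds for $|\xi|\le10/R$ and $|\epsilon|\le R^{-2}$, and that $|a-a_0|\le a_0/4$ and $64\|\mathcal N\|/R\le1/10$ there. We use Euclidean norms.

Write $\epsilon=-p^2$ with $\Re p\ge0$ and $|p|\le1/(2R)$. The singular points are $\xi=\pm p$. We next construct a linear functional that detects regularity at $-p$, and that is continuous down to $p=0$. Substitute
\[
\xi=-p\coth(p\zeta),
\]
which means $\xi=-1/\zeta$ when $p=0$. Then $d\xi/d\zeta=\Delta=p^2/\sinh^2(p\zeta)$. We follow a ray $\zeta=R+se^{i\omega}$, $s\ge0$, with
\[
|\omega|\le\pi/3,\qquad\Re(pe^{i\omega})\ge|p|/2.
\]
On it $|\sinh(p\zeta)|\ge|p\zeta|/4$. This is clear if $|p\zeta|\le1$. Otherwise $|p|s\ge|p\zeta|/2$, and we use $|\sinh(p\zeta)|\ge\Re(p\zeta)\ge|p|s/2$. Since $|\zeta|\ge(R+s)/2$, we obtain
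\begin{equation}\label{path}
|\Delta|\le\frac{64}{(R+s)^2},\qquad|\xi|\le\frac9R,\qquad\xi\to-p\quad(s\to\infty).
\end{equation}

The vector $\widetilde Y=(\widetilde u,\widetilde v)^{\mathsf T}=Y\exp(-\int_R^\zeta a\,d\zeta)$ satisfies
\[
\widetilde Y_\zeta=\big(-a(I-E)+\Delta\mathcal N\big)\widetilde Y.
\]
As $\Re(ae^{i\omega})\ge a_0/4$, Gronwall's inequality gives $|\widetilde Y|\le e^{1/10}|Y|_{s=0}$. So $\widetilde u_\zeta=O((R+s)^{-2})$, and the limit
\begin{equation}\label{Lp}
\mathscr L_pY=\lim_{s\to\infty}\widetilde u\quad\textrm{exists, with}\quad\big|\mathscr L_pY-u|_{s=0}\big|\le\tfrac14|Y|_{s=0}.
\end{equation}
The convergence is uniform in $p$ and $\omega$. The permitted rays for a given $p$ fill a sector, so the bound on $\widetilde u_\zeta$ also shows that the limit does not depend on $\omega$. The choices $\omega=\pm\pi/4$ cover the half-disc of values of $p$ by overlapping sectors. Thus $\mathscr L_p$, as a functional of the initial value at $s=0$, is nonzero, continuous on the closed half-disc, and holomorphic inside it.

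Every solution that is bounded along the ray lies in the kernel of $\mathscr L_p$. The converse holds in the following form.

\begin{enumerate}
\item[(a)] If $p\ne0$ and $\mathscr L_pY=0$, then $Y$ is holomorphic at $-p$. Indeed, $-p$ is a regular singular point with residue $-aE/(2p)$. The number $-a/(2p)$ is not a positive integer, because $|\arg(a/p)|<\pi$. The Frobenius method therefore gives a hyperplane of holomorphic solutions. It lies in the kernel, and so equals it.
\item[(b)] If $\mathscr L_0Y=0$, then $Y$ is bounded as $\xi\uparrow0$. Indeed, take $\omega=0$. The estimate in (\ref{Lp}) can be started at any point of the ray, and gives $|u|\le|v|$ everywhere. Then $|v_\zeta|\le C|\Delta||v|$, so $v$ and $u$ are bounded.
\end{enumerate}

\medskip\noindent\emph{Step 3. A family of solutions near $\gamma$.}
Choose $z_1\in(1,z_0)$ larger than the value of $z$ at $\xi=-1/(2R)$. Take it so close to $z_0$ that the double zero $z_0$ is the only zero of $\det(z-K(z,\gamma))$ in $z_1\le|z|\le2z_0-z_1$. For real $\theta$ just below $\gamma$ this zero splits into $\xi=\pm p$, one on each side of $|z|=z_0$. The winding number on $|z|=z_1$ is therefore $-1$, and it remains $-1$ at $\theta=\gamma$. So $I-T_\gamma$ has index $1$ on $\mathscr B(z_1)$.

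Let $\mathcal G=\sum_mT_\gamma^m$. For each coordinate vector $e$ we have $e\mathcal G\in\mathscr B(z_0)$ by (\ref{green}), and $e\mathcal G(I-T_\gamma)=e$. The range of $I-T_\gamma$ is thus dense. It is also closed, so the operator is onto and its kernel is a line.

This line contains a nonnegative vector. To see this, note that a nonzero kernel vector $x$ has $|x|\le|x|T_\gamma^m$ for all $m$, so that $|x|\mathcal G$ has an infinite entry. Hence $\mathcal G$ is unbounded on $\mathscr B(z_1)$, and $\|e\mathcal G\|/\|e\|\to\infty$ along some sequence of coordinate vectors. The vectors $e\mathcal G/\|e\mathcal G\|$ are nonnegative, have norm one, and their images under $I-T_\gamma$ tend to zero. Since the operator is Fredholm, a subsequence converges to a nonnegative unit vector in the kernel.

Adjoining one linear functional makes $I-T_\theta$ invertible for $\theta$ near $\gamma$. We obtain holomorphic functions $x^0(\theta)$ and $x^1(\theta)$ with values in $\mathscr B(z_1)$, such that all solutions of $x(I-T_\theta)=h$ in that space have the form
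\begin{equation}\label{fam}
x=x^1(\theta)+\tau\,x^0(\theta),\qquad\tau\in\mathbb C.
\end{equation}
We arrange that $x^1(\gamma)=x(\gamma)$, and that $x^0(\gamma)$ is nonnegative and nonzero. Let $g^0,g^1$ be the corresponding generating functions as in (\ref{x}). Let $Y^0,Y^1$ be the corresponding solutions of (\ref{loc}), with $\iota=0$ and $\iota=1$, defined initially near $\xi=-1/R$.

\medskip\noindent\emph{Step 4. Continuation to the slit disc.}
At $\theta=\gamma$ the equation has no singular point on $[z_1,z_0)$. By Pringsheim's theorem, the nonnegative series $g^0\one$ converges for $|z|<z_0$. If $\mathscr L_0Y^0$ were zero, (b) would show that $g^0$ is bounded as $z\uparrow z_0$. Then $x^0(\gamma)V_{-1}<\infty$, and (\ref{green}) would give
\[
\sum_mx^0(\gamma)V_{-2}=\sum_mx^0(\gamma)T_\gamma^mV_{-2}<\infty,
\]
which is false. Hence
\begin{equation}\label{nz}
\mathscr L_0Y^0\ne0.
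\end{equation}
On the other hand $\mathscr L_0Y^1=0$, since $x(\gamma)\in\mathscr B(z_0)$. The function
\[
\tau(p)=-\frac{\mathscr L_pY^1}{\mathscr L_pY^0}
\]
is therefore continuous on a small closed half-disc and holomorphic inside it, and $\tau(0)=0$.

For real $p>0$, the function $g$ in (\ref{x}) is holomorphic in $|z|<z_0$, and so is bounded along the ray with $\omega=0$. Its parameter in (\ref{fam}) must be $\tau(p)$. Thus
\begin{equation}\label{cont}
\Phi(\theta)=\nu\big[g^1(1,\theta)+\tau(\sqrt{\gamma-\theta})\,g^0(1,\theta)\big]\one
\end{equation}
is a bounded continuation of $\Phi$ to a slit disc, continuous up to the edges. For $\epsilon>0$ put $\tau_\pm=\tau(\mp i\sqrt\epsilon)$. Then
\begin{equation}\label{jump}
J(\epsilon)=\nu(\tau_+-\tau_-)\,g^0(1,\gamma+\epsilon)\one,\qquad g^0(1,\gamma)\one>0.
\end{equation}

\medskip\noindent\emph{Step 5. The monodromy at $\epsilon=0$ is not trivial.}
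First we show that $g(z,\gamma)\one$ has radius of convergence exactly $z_0$. Take $z$ slightly above $z_0$ and let $U(n,i)=z^n\phi_i(z,\gamma)$. Since $k(z,\gamma)>z$, we have $T_\gamma U\ge U$ and $T_\gamma V_0\le V_0$ outside a finite set. Choose $L$ with $U\le LV_0$ on that set. Then $U^+=\max(U-LV_0,0)$ is not identically zero, and $T_\gamma U^+\ge U^+$ everywhere. So $hT_\gamma^mU^+$ is nondecreasing in $m$, and it is eventually positive by irreducibility. Hence $x(\gamma)U=\infty$. By Pringsheim's theorem, $g(z,\gamma)\one$ is singular at $z_0$.

Let $Y^{\uparrow}$ and $Y^{\downarrow}$ be the values at $\xi=1/R$ obtained by continuing $Y^1$, at $\epsilon=0$, along the upper and the lower semicircle. We claim that
\begin{equation}\label{mono}
Y^\uparrow\ne Y^\downarrow.
\end{equation}
Otherwise $Y^1$ is single-valued in a punctured disc. By (\ref{loc}) it is $O(e^{C/|\xi|})$. On a ray $\xi=re^{i\omega}$ with $|\omega|\le\pi/2$ we have $\Re(ae^{-i\omega})\ge-Cr$, and so
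\[
\frac d{dr}|Y^1|^2\ge-\frac Cr|Y^1|^2.
\]
Thus $Y^1=O(|\xi|^{-C})$ for $\Re\xi\ge0$. It is bounded on the negative axis. The Phragm\'en--Lindel\"of principle, in the variable $1/\xi$, extends the polynomial bound to the two remaining quadrants. So the singularity is at most a pole, and it is removable because $Y^1$ is bounded on the negative axis. This contradicts the singularity of $g$ at $z_0$, and proves (\ref{mono}).

\medskip\noindent\emph{Step 6. The size of the jump.}
Let $\epsilon>0$ and $Y_\pm=Y^1+\tau_\pm Y^0$. For $p=-i\sqrt\epsilon$ the path of Step 2 is $\xi=-\sqrt\epsilon\cot(\sqrt\epsilon\,\zeta)$ with $\omega=\pi/4$, and it runs in the upper half-plane. By (a), $Y_+$ is holomorphic at $i\sqrt\epsilon$, and hence in the whole upper half-disc. Likewise $Y_-$ is holomorphic in the lower half-disc.

We may therefore carry $Y_\pm$ from $-1/R$ to $1/R$ either along the real axis or along its own semicircle. The semicircles stay away from the singular points, and $\tau_\pm\to0$. Comparing the two routes gives
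\begin{equation}\label{key}
(\tau_+-\tau_-)\,Y^0(1/R)=Y_+(1/R)-Y_-(1/R)\longrightarrow Y^\uparrow-Y^\downarrow,
\end{equation}
where $Y^0$ is continued along the real axis, between the two singular points.

It remains to find the growth of $Y^0$. On $[-1/R,1/R]$ put $\widetilde Y=Y^0\exp(-\int_{-1/R}^\xi a/\Delta)$. Then
\begin{gather*}
\widetilde Y(\xi)=\mathcal E(\xi,-1/R)\,Y^0(-1/R)+\int_{-1/R}^\xi\mathcal E(\xi,s)\,\mathcal N\widetilde Y(s)\,ds,\\
\mathcal E(\xi,s)=E+(I-E)\exp\Big(-\int_s^\xi\frac a\Delta\Big).
\end{gather*}
For $s\le\xi$ the kernel $\mathcal E$ has norm at most one. As $\epsilon\downarrow0$ it converges for $s,\xi\ne0$, with limit $E$ when $s<0<\xi$. By dominated convergence in the Neumann series, $\widetilde Y$ converges for $\xi\ne0$ to the solution of the limiting Volterra equation.

The first component of this limit is continuous through $\xi=0$, where its value is $\mathscr L_0Y^0$. This is nonzero by (\ref{nz}). On $(0,1/R]$ the limit solves a nonsingular linear differential equation, so it is also nonzero at $1/R$. Finally, write $a=a_0+a_1\xi+O(\xi^2+\epsilon)$. The odd term integrates to zero, and
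\[
\int_{-1/R}^{1/R}\frac{a\,d\xi}{\xi^2+\epsilon}=\frac{\pi a_0}{\sqrt\epsilon}+\textrm{const}+o(1).
\]
By (\ref{a0}), $e^{-b/\sqrt\epsilon}\,Y^0(1/R)$ tends to a nonzero vector. It follows from (\ref{mono}) and (\ref{key}) that $(\tau_+-\tau_-)e^{b/\sqrt\epsilon}$ has a finite nonzero limit. By (\ref{jump}), so does $J(\epsilon)e^{b/\sqrt\epsilon}$. Lemma \ref{taub} now gives part 3 of Theorem \ref{th2}.

\section{Derivation of Theorem 2.1}

In the $M/G/1$ model there is one free phase. In this section we use the variables $w=\lambda(z-1)$ and $y=\theta+w$. Then
\[
K=M(y),\qquad A-q=\lambda(K-1),\qquad\lambda(z-K)=\psi(y)-\theta.
\]

We first recall the classical computation of $h$, see \cite{FT}. Let $P_0(z)$ be the stationary generating function of the orbit size on the event that the server is idle. The balance equations give $\nu P_0'(z)(z-M(w))=\lambda(M(w)-1)P_0(z)$, with $P_0(1)=1-\rho$. Hence
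\[
P_0=(1-\rho)\exp\Big\{\frac1\nu\int_0^w\frac{v-\psi(v)}{\psi(v)}\,dv\Big\}.
\]
Services start at a rate whose generating function is $\lambda P_0+\nu P_0'=\lambda wP_0/\psi(w)$. Poisson arrivals see time averages, so
\[
h=\frac{\lambda wP_0}{\psi(w)}\,\frac{M(y)-M(w)}\theta=e^{-w/\nu}H(y,\theta).
\]
With $G=\nu e^{w/\nu}g$, equation (\ref{ode}) becomes
\begin{equation}\label{scal}
\frac{\partial}{\partial y}(G\Psi)=-\frac{H\Psi}{\theta-\psi(y)},\qquad G|_{y=\theta}=\Phi(\theta).
\end{equation}

Let $0<\theta<\psi(\min(\nu,\nu_0))$, and let $y_-<\nu_0$ solve $\psi(y_-)=\theta$. By (\ref{trans}) and (\ref{green}), $g$ is holomorphic in $|z|<z_0$, so $G$ is bounded at $y_-$. Since $y_-<\nu$, the factor $\Psi$ vanishes there. We recover the formula of Falin and Fricker \cite{FF} in the form
\begin{equation}\label{FFform}
\Phi(\theta)=\int_\theta^{y_-}\frac{H(y,\theta)\Psi(y,\theta)}{\theta-\psi(y)}\,dy.
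\end{equation}

\medskip\noindent\emph{The case $\nu<\nu_0$.}
By Theorem \ref{th2} the tail is $C_1e^{-\eta t}$ asymptotically, with $\eta=\psi(\nu)$. Hence $\Phi(\theta)\sim\eta C_1/(\eta-\theta)$ as $\theta\uparrow\eta$. Separating the pole at $y_-$ in (\ref{Psi}), we write
\[
\Psi(y,\theta)=\Big(\frac{y_--y}{y_--\theta}\Big)^{\delta}\,\widetilde\Psi(y,\theta),\qquad
\delta=\frac{1-y_-/\nu}{\psi'(y_-)}\sim\frac{\eta-\theta}{\nu\,\psi'(\nu)^2}.
\]
Here $\widetilde\Psi$ is smooth and tends uniformly to $\Psi(y,\eta)$. So (\ref{FFform}) is asymptotic to $H(\nu,\eta)\Psi(\nu,\eta)/(\delta\,\psi'(\nu))$, and this gives $C_1$.

\medskip\noindent\emph{The case $\nu=\nu_0$.}
Here $T_\gamma U_{\nu_0}=U_{\nu_0}$ by (\ref{test}). If $\Re\theta=\gamma$ and $\theta\ne\gamma$, then $|d_n(\theta)|>d_n(\gamma)$, so $|T_\theta|U_{\nu_0}<U_{\nu_0}$ in every row. Thus (\ref{uniq}) holds at such $\theta$. For $\Re\theta<\gamma$ we have $x(\theta)\in\mathscr B(z_0)$, by (\ref{trans}) and (\ref{green}). The argument of Step 1 therefore continues $\Phi$ across the line away from $\gamma$.

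Near $\gamma$ put $\psi(y)=\gamma-\xi^2$ and $\theta=\gamma-p^2$, as before. The function $\widetilde a(\xi)=(1-y/\nu_0)\,y_\xi$ equals $-2\alpha\xi+O(\xi^2)$. Partial fractions in (\ref{Psi}) give
\[
\frac{H\Psi\,dy}{\theta-\psi(y)}=F(\xi,p^2)\,(-p-\xi)^{\alpha(p)-1}(p-\xi)^{\alpha(-p)-1}d\xi,
\]
where $\alpha(p)=\widetilde a(-p)/(2p)=\alpha+O(p)$. The function $F$ is holomorphic near the origin, and
\[
F(0,0)=\frac{\sqrt2}\sigma\,H(\nu_0,\gamma)\lim_{y\uparrow\nu_0}\frac{\Psi(y,\gamma)}{(\gamma-\psi(y))^\alpha}>0.
\]

Fix a small $\xi_1>0$. The part of (\ref{FFform}) with $\xi<-\xi_1$ is holomorphic at $\theta=\gamma$. We take the remaining part along the segment from $-\xi_1$ to $-p$, with principal branches. This continues $\Phi$ to $\Re p\ge0$, $p\ne0$. On the segment $|p|\le|p-\xi|\le1$, so $\Phi=O(1/|p|)$.

For $p=\mp i\sqrt\epsilon$ the two integrands coincide. The jump is therefore the integral along the imaginary segment from $-i\sqrt\epsilon$ to $i\sqrt\epsilon$, and
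\[
J(\epsilon)\sim iF(0,0)\,\epsilon^{\alpha-1/2}\int_{-1}^1(1-s^2)^{\alpha-1}ds
=iF(0,0)\,\frac{\sqrt\pi\,\Gamma(\alpha)}{\Gamma(\alpha+\frac12)}\,\epsilon^{\alpha-1/2}.
\]
Case 2 of Lemma \ref{taub} gives the stated tail and the constant $C_2$.

\medskip\noindent\emph{The case $\nu>\nu_0$.}
Theorem \ref{th2} gives the form of the tail, so we only need the constant in $J$. Let $G_\pm$ correspond to $Y_\pm$, and fix $y_1$ slightly above $\nu_0$. The difference $G_+-G_-$ solves the homogeneous version of (\ref{scal}). Following it along the real axis gives
\[
J(\epsilon)=\Psi(y_1,\gamma+\epsilon)\,(G_+-G_-)(y_1).
\]
In the variable $\xi$, the integrand in (\ref{Psi}) is $(a_0+a_1'\xi+O(\xi^2))/(\xi^2+\epsilon)$ for some constant $a_1'$. Integrating the first two terms explicitly shows that $\Psi(y_1,\gamma+\epsilon)\sim e^{-b/\sqrt\epsilon}\,\Psi_*(y_1)$.

As in (\ref{key}), $(G_+-G_-)(y_1)$ tends to the difference between the upper and lower continuations of $G$ at $\theta=\gamma$. That solution is bounded as $y\uparrow\nu_0$, while $\Psi_*$ tends to zero on both sides of the cut. Integrating (\ref{scal}) along the two halves of $\mathscr C$, with $\Psi_*$ as integrating factor, we obtain
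\[
J(\epsilon)\sim e^{-b/\sqrt\epsilon}\int_{\mathscr C}\frac{H(y,\gamma)\Psi_*(y)}{\gamma-\psi(y)}\,dy.
\]
Case 1 of Lemma \ref{taub} gives $C_3$.

\section{Coupling method for exponential service}

We now prove Theorem \ref{th3}. With exponential service the full state $(n,j,m)$ is Markovian, where $j$ is the arrival phase and $m$ is the number of busy servers. Let $F_t(n,j,m)$ be the probability that the tagged customer is still waiting at time $t$. The generator of the chain killed at time $W$ has the form $\mathcal A+\nu\mathcal R$, where $\mathcal A$ does not depend on $\nu$ and
\[
\mathcal RF(n,j,m)=1_{\{m<c\}}\big[nF(n-1,j,m+1)-(n+1)F(n,j,m)\big].
\]

We claim that $\mathcal RF_t\le0$. Mark the customers that are initially in orbit. By symmetry, $(n+1)F_t(n,j,m)$ is the expected number of marked customers still in orbit at time $t$, in a system I that starts with $n+1$ of them and with $m<c$ busy servers. Let system II be the same, except that one marked customer $u$ starts in service. The corresponding expectation for II is $nF_t(n-1,j,m+1)$.

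Give the two systems the same arrivals and the same retrial clocks, and match their service completions as far as possible. The initial discrepancy persists until one of three events occurs.
\begin{enumerate}
\item Customer $u$ retries in I. It finds an idle server, and the systems become identical.
\item Another customer $u'$ makes an attempt while II is full. It enters service in I only. The systems then agree, except that I has the marked customer $u$ in orbit where II has $u'$. We give these two the same clock from then on.
\item The extra service in II ends. Then the orbit of I contains that of II, and I has at least as many busy servers. This relation is preserved by every later event.
\end{enumerate}
In all cases I has at least as many marked customers in orbit as II, at all times. This proves the claim.

Let $\nu_1<\nu_2$, and use superscripts for the two rates. Let $X_s$ be the chain with rate $\nu_2$. We apply Dynkin's formula to $F^{(1)}_{t-s}(X_s)1_{\{W>s\}}$, stopping when the orbit becomes large, and then use Fatou's lemma. From any initial state this gives
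\begin{equation}\label{duh}
F_t^{(1)}\ge F_t^{(2)}+(\nu_2-\nu_1)\,\E^{(2)}\!\int_0^{t\wedge W}\big(-\mathcal RF^{(1)}_{t-s}\big)(X_s)\,ds.
\end{equation}
In particular, from a fixed initial state, $W$ is stochastically nonincreasing in $\nu$.

Fix a state $o$ with $n=m=0$. By Lemma \ref{alt}, for $\nu>\nu_0$ the matrix $T_\gamma$ is transient exactly when $\E_oe^{\gamma W}<\infty$. The set of such $\nu$ is therefore a half-line. Let $\nu_*$ be its left endpoint. By (\ref{trans}), $\nu_0\le\nu_*\le c\nu_0$, and Theorem \ref{th2} gives (\ref{poll}) for $\nu>\nu_*$.

Now let $\nu<\nu_*$. If $\nu<\nu_0$, we use Theorem \ref{th2}. Otherwise choose $\nu<\nu_1<\nu_2<\nu_*$. At rate $\nu_1$ the tail from $o$ is exponential, with some rate $\eta_1\le\gamma$. Suppose that $\eta_1=\gamma$. Then $e^{\gamma t}F_t^{(1)}(o)$ is bounded above and away from zero. Since $-\mathcal RF(o)=F(o)$, (\ref{duh}) gives
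\[
\int_0^\infty e^{\gamma s}\,\mathrm{Pr}^{(2)}_o[X_s=o,\ W>s]\,ds<\infty.
\]
This says that $T_\gamma$ is transient at rate $\nu_2$, which is false. So $\eta_1<\gamma$. By monotonicity, $\E_oe^{\eta_1W}=\infty$ at rate $\nu$ as well. Lemma \ref{alt} at $\theta=\eta_1$ shows that the stationary tail is exponential with a rate less than $\gamma$.

Finally, for Poisson arrivals $\Pr_o[W>t]\ge e^{-(\lambda+\nu)t}$. So $\E_oe^{\gamma W}=\infty$ whenever $\nu\le\gamma-\lambda$, and hence $\nu_*\ge\gamma-\lambda=c\mu(1-2\sqrt\rho)$.

\begin{thebibliography}{99}

\bibitem{AG} J.R. Artalejo and A. G\'omez-Corral, \emph{Retrial Queueing Systems: A Computational Approach}, Springer, 2008.

\bibitem{AS} S. Asmussen, \emph{Applied Probability and Queues}, 2nd ed., Springer, 2003.

\bibitem{AMZ} F. Avram, D. Matei and Y.Q. Zhao, On multiserver retrial queues: history, Okubo-type hypergeometric systems and matrix continued-fractions, arXiv:1403.1982.

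\bibitem{CO} J.W. Cohen, Basic problems of telephone traffic theory and the influence of repeated calls, \emph{Philips Telecommun. Rev.} 18 (1957).

\bibitem{FF} G. Falin and C. Fricker, On the virtual waiting time in an $M/G/1$ retrial queue, \emph{J. Appl. Probab.} 28 (1991), 446--460.

\bibitem{FT} G.I. Falin and J.G.C. Templeton, \emph{Retrial Queues}, Chapman and Hall, 1997.

\bibitem{FL} L. Flatto, The waiting time distribution for the random order service $M/M/1$ queue, \emph{Ann. Appl. Probab.} 7 (1997), 382--409.

\bibitem{GL} A. Glutsyuk, Stokes operators via limit monodromy of generic perturbation, \emph{J. Dynam. Control Systems} 5 (1999), 101--135.

\bibitem{GK} I.C. Gohberg and M.G. Krein, Systems of integral equations on a half line with kernels depending on the difference of arguments, \emph{Amer. Math. Soc. Transl.} (2) 14 (1960), 217--287.

\bibitem{KKKmap} B. Kim, J. Kim and J. Kim, Tail asymptotics for the queue size distribution in the $MAP/G/1$ retrial queue, \emph{Queueing Syst.} 66 (2010), 79--94.

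\bibitem{KK} J. Kim and B. Kim, A survey of retrial queueing systems, \emph{Ann. Oper. Res.} 247 (2016), 3--36.

\bibitem{KKKo} J. Kim, B. Kim and S.-S. Ko, Tail asymptotics for the queue size distribution in an $M/G/1$ retrial queue, \emph{J. Appl. Probab.} 44 (2007), 1111--1118.

\bibitem{KKKrv} J. Kim, J. Kim and B. Kim, Regularly varying tail of the waiting time distribution in $M/G/1$ retrial queue, \emph{Queueing Syst.} 65 (2010), 365--383.

\bibitem{KD} V. Klimenok and A. Dudin, Multi-dimensional asymptotically quasi-Toeplitz Markov chains and their application in queueing theory, \emph{Queueing Syst.} 54 (2006), 245--259.

\bibitem{KO} J. Korevaar, \emph{Tauberian Theory: A Century of Developments}, Springer, 2004.

\bibitem{LR} C. Lambert and C. Rousseau, Complete system of analytic invariants for unfolded differential linear systems with an irregular singularity of Poincar\'e rank 1, \emph{Mosc. Math. J.} 12 (2012), 77--138.

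\bibitem{LK} H.M. Liang and V.G. Kulkarni, Monotonicity properties of single-server retrial queues, \emph{Stochastic Models} 9 (1993), 373--400.

\bibitem{LZ} B. Liu and Y.Q. Zhao, Analyzing retrial queues by censoring, \emph{Queueing Syst.} 64 (2010), 203--225.

\bibitem{NT} R.D. Nobel and H.C. Tijms, Waiting-time probabilities in the $M/G/1$ retrial queue, \emph{Statist. Neerlandica} 60 (2006), 73--79.

\bibitem{PO} F. Pollaczek, La loi d'attente des appels t\'el\'ephoniques, \emph{C. R. Acad. Sci. Paris} 222 (1946), 353--355.

\bibitem{VJ} D. Vere-Jones, Ergodic properties of nonnegative matrices I, \emph{Pacific J. Math.} 22 (1967), 361--386.

\bibitem{ZK} Q. Zhen and C. Knessl, On sojourn times in the $M/M/1$-PS model, conditioned on the number of other users, \emph{Appl. Math. Res. Express} (2009).

\end{thebibliography}

\end{document}
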